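\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HR}{\operatorname{Hol}_\rho^{\R}(\T)}
\newcommand{\DC}{\mathcal D_{\gamma,\tau}}
\newcommand{\UR}{\mathcal U^{\R}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title{Jet rigidity of Mather's $\beta$-function\\ from a single KAM curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

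\begin{document}
\maketitle

\begin{abstract}
Helfter proved that, for analytic standard maps, a finite jet of Mather's $\beta$-function at one algebraic Diophantine rotation number locally determines the potential along a given Fourier-separated family of directions, outside a shy set of base potentials. We give a short, self-contained proof. An elementary inequality shows that the action of an approximately invariant curve equals $\beta$ up to the error in the invariance equation. The jet can therefore be computed from one KAM curve by finitely many explicit corrections, and no regularity of the KAM curves in the rotation number is needed. The proof applies on every star-shaped open set of potentials on which that curve persists.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and results}

How much of a conservative system can be read from the actions of its orbits? For convex billiards this is the problem of length spectral rigidity, see for instance \cite{DKW,FKT}. For twist maps, the minimal actions are gathered in Mather's $\beta$-function, and one asks whether this function determines the map. Helfter \cite{H} recently obtained a local and generic answer for analytic standard maps. This article gives a simpler proof of his main theorem.

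The regularity of $\beta$ is usually derived from that of the family of KAM curves. This family is Whitney smooth in the rotation number, by work of Lazutkin \cite{L} and P\"oschel \cite{P}. For standard maps, Carminati, Marmi and Sauzin \cite{CMS} extended it $C^1$-holomorphically to a closed set of complex rotation numbers, and with Sorrentino \cite{CMSS} they did the same for $\beta$. Most of \cite{H} is devoted to making this extension $C^\infty$-holomorphic in the rotation number and holomorphic in the potential. We avoid this construction by using the fact that $\beta$ is already defined, by minimization, at every real number.

\paragraph{Standard maps and their potentials.}
Let $\T=\R/\Z$ and $\T_s=\{\theta\in\C/\Z:|\Im\theta|<s\}$. We write $|f|_s=\sup_{\T_s}|f|$, we write $\langle f\rangle$ for the mean of $f$ over $\T$, and $\widehat f_n$ for its Fourier coefficients. Fix $\rho>0$. The space $\HR$ consists of the holomorphic functions on $\T_\rho$ that are real on $\T$ and have zero mean. With the seminorms $|\cdot|_s$, $s<\rho$, it is a Fr\'echet space, in which the trigonometric polynomials are dense. In particular it is separable.

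A potential $V\in\HR$ defines the standard map $(x,p)\mapsto(x+p+V'(x),\,p+V'(x))$, whose generating function is $\mathcal L_V(x,y)=\frac12(y-x)^2+V(x)$. For $\omega\in\R$,
\begin{equation}\label{eq:beta}
\beta_V(\omega)=\inf\ \liminf_{n\to\infty}\frac1{2n+1}\sum_{k=-n}^{n}\mathcal L_V(x_k,x_{k+1}),
\end{equation}
where the infimum is over the real sequences with $x_k/k\to\omega$ as $|k|\to\infty$. It is classical that minimal orbits realize this infimum, so it does not matter whether one uses all sequences or only orbits \cite{Ban,MF}.

\subsection{KAM domains and the jet of $\beta$}

Fix $\gamma,\tau>0$ and a rotation number $\omega_0$ in
\[
\DC=\{\omega\in\R:\operatorname{dist}(m\omega,\Z)\ge\gamma m^{-1-\tau}\text{ for all }m\ge1\}.
\]
Set $\Delta_\omega u=u(\cdot+\omega)-2u+u(\cdot-\omega)$. Let $\mathcal O\subset\HR$ be the set of potentials having an analytic KAM curve of rotation number $\omega_0$. This means that there is a real analytic $u:\T\to\R$ with
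\begin{equation}\label{eq:EL}
\Delta_{\omega_0}u=V'(\id+u),\qquad 1+u'>0 .
\end{equation}
As in \cite{H}, a function on an open subset of a real Fr\'echet space is \emph{real analytic} if it is locally the restriction of a holomorphic function on the complexified space.

\begin{theo}\label{thm:jet}
The set $\mathcal O$ is open and contains $\{V\in\HR:|V|_{\rho/2}<\varepsilon\}$ for some $\varepsilon>0$ depending only on $\gamma,\tau,\rho$. There are real analytic functions $b_k:\mathcal O\to\R$, $k\ge0$, such that for all $V\in\mathcal O$ and $N\ge1$,
\begin{equation}\label{eq:taylor}
\beta_V(\omega)=\sum_{k<N}\frac{b_k(V)}{k!}(\omega-\omega_0)^k+O(|\omega-\omega_0|^N)
\qquad\text{as }\omega\to\omega_0\text{ in }\R .
\end{equation}
\end{theo}

We write $J^{d-1}_{\omega_0}\beta_V=(b_0(V),\dots,b_{d-1}(V))$. Section~\ref{sec:compare} checks that this is the jet used in \cite{H}.

We call \emph{KAM domain} any nonempty open set $\UR\subset\mathcal O$ that is star-shaped with respect to $0$. The ball of Theorem~\ref{thm:jet} is one, simultaneously for all $\omega_0\in\DC$. The convex neighbourhood used in \cite{H} is another. The largest is $\{V:tV\in\mathcal O\text{ for all }t\in[0,1]\}$.

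\subsection{Jet rigidity}

The next definition comes from \cite{H}.

\begin{definition}
Let $\mathscr V$ be a closed subspace of $\HR$. It is \emph{Fourier-separated} if each subspace $\V\subset\mathscr V$ of finite dimension $d\ge1$ has a basis $W_1,\dots,W_d$ such that the matrix
\begin{equation}\label{eq:H}
H=\big[\Re\big(\xi_\ell\,(\widehat{W_j})_{n_\ell}\big)\big]_{1\le\ell,j\le d}
\end{equation}
is invertible for some distinct integers $n_1,\dots,n_d\ge1$ and some complex numbers $\xi_1,\dots,\xi_d$ of modulus one. It is \emph{stable under Fourier truncations} if it contains the symmetric partial Fourier sums of each of its elements.
\end{definition}

The even potentials have both properties. A Borel subset $A$ of a Fr\'echet space is \emph{shy} if some compactly supported Borel probability measure vanishes on all translates of $A$ \cite{HSY}. A \emph{proper real analytic subset} of a connected open set is the zero set of a real analytic function that does not vanish identically. We can now state \cite[Theorem~3]{H}, for an arbitrary KAM domain.

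\begin{theo}[Main]\label{thm:main}
Assume that $\omega_0\in\DC$ is algebraic, and let $\UR$ be a KAM domain. Let $\mathscr V\subset\HR$ be Fourier-separated and let $\V\subset\mathscr V$ have dimension $d\ge1$. There is a proper real analytic subset $\mathcal Z_\V$ of $\UR$ such that, for each $V\in\UR\setminus\mathcal Z_\V$, the map
\[
\V\cap(\UR-V)\longrightarrow\R^d,\qquad W\longmapsto J^{d-1}_{\omega_0}\beta_{V+W},
\]
is real analytic and is a local diffeomorphism at $0$. The set $\mathcal Z_\V$ is closed in $\UR$ and shy in $\HR$. If $\mathscr V$ is stable under Fourier truncations, then $\mathcal Z_\V\cap\mathscr V$ is shy in $\mathscr V$.
\end{theo}

\subsection{Method and relation to earlier work}

Lemma~\ref{lem:action} shows that a curve which is invariant up to an error $E$ computes $\beta_V(\omega)$ up to $\sup|E|$, for any real $\omega$. To obtain \eqref{eq:taylor}, it thus suffices to find curves with error $O((\omega-\omega_0)^N)$. These come from the KAM curve at $\omega_0$ after $N-1$ Newton steps, in which the small divisors are kept frozen at $\omega_0$. Convergence has to be proved only once, at the frequency $\omega_0$ and in the supremum norm. The Whitney spaces, the derivatives of small divisors and the higher-order estimates along the iteration, which form the bulk of \cite{H}, all disappear. We do not recover the global complex extension of \cite[Theorems~2 and~6]{H}, which is of separate interest.

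Several ingredients are borrowed. The Newton step is that of Levi and Moser \cite{LM}, in the form used in \cite{CMS,H}. Analytic dependence on parameters at a fixed frequency goes back to Moser \cite{M}. Lemma~\ref{lem:action} is a quantitative form of the Weierstrass argument showing that invariant graphs minimize the action, see \cite{MMS}. Formal expansions around a Diophantine torus are familiar as Birkhoff normal forms and Lindstedt series \cite{K,CCL}, and normal forms are related to the minimal action in \cite{S}. The plan of Section~\ref{sec:pert} (Hessian at the zero potential, Wronskian, Gelfond--Schneider theorem) is Helfter's, and we only shorten its steps. For shyness we adapt an argument of Mityagin \cite{Mi} in place of the Gaussian measures of \cite{H}; see \cite{BM,BHOT} for related statements.

Apart from basic analysis, the only result used without proof is the Gelfond--Schneider theorem.

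\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the variational inequality and our conventions on holomorphy. Section~\ref{sec:KAM} proves Theorem~\ref{thm:jet}, and Section~\ref{sec:pert} deduces Theorem~\ref{thm:main}.

\section{Setting and a variational estimate}\label{sec:setting}

\subsection{The action of an approximately invariant curve}

For a periodic function $u$, put $h=\id+u$ and define the \emph{error} and the \emph{action}
\[
\E(u,V,\omega)=V'(h)-\Delta_\omega u,\qquad
\A(u,V,\omega)=\frac{\omega^2}2+\Big\langle V(h)-\frac12\,u\,\Delta_\omega u\Big\rangle .
\]
For real data, expanding the square gives $\A(u,V,\omega)=\int_0^1\mathcal L_V(h(\theta),h(\theta+\omega))\,d\theta$.

\begin{lemma}\label{lem:action}
Let $V\in\HR$ and $\omega\in\R$, and let $u:\T\to\R$ be $C^1$ with $1+u'>0$. Then
\[
|\beta_V(\omega)-\A(u,V,\omega)|\le\sup_\T|\E(u,V,\omega)| .
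\]
\end{lemma}

\begin{proof}
The map $f(x)=h(h^{-1}(x)+\omega)$ is an increasing diffeomorphism of $\R$ commuting with $x\mapsto x+1$. Let $S$ be a primitive of the periodic function $\id-f^{-1}$. Then $S(x)-cx$ is periodic for some $c\in\R$. Set
\[
G(x,y)=\mathcal L_V(x,y)-S(y)+S(x),\qquad g(x)=G(x,f(x)).
\]
Since $\partial_yG=f^{-1}(y)-x$, the function $G(x,\cdot)$ has its minimum at $f(x)$. Hence $G(x,y)\ge g(x)$, and
\[
g'(x)=\partial_xG(x,f(x))=V'(x)-f(x)+2x-f^{-1}(x)=\E(u,V,\omega)(h^{-1}(x)).
\]
As $g$ is $1$-periodic, we get $\max g-\min g\le\sup|\E|$. It remains to show that both $\beta_V(\omega)$ and $\A(u,V,\omega)$ lie in $[c\omega+\min g,\ c\omega+\max g]$.

Along a sequence with $x_k/k\to\omega$, the averages of $\mathcal L_V$ and of $G$ differ by a telescopic term that tends to $c\omega$. So $\beta_V(\omega)\ge c\omega+\min g$. The sequence $x_k=h(k\omega)$ satisfies $x_{k+1}=f(x_k)$ and gives $\beta_V(\omega)\le c\omega+\max g$. Finally, $S(h(\theta))-c\theta$ is periodic, so
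\[
\A(u,V,\omega)=\int_0^1\big[g(h(\theta))+S(h(\theta+\omega))-S(h(\theta))\big]\,d\theta=\langle g\circ h\rangle+c\omega .\qedhere
\]
\end{proof}

\subsection{Holomorphic operations}\label{sec:holo}

Let $\B_s$ be the Banach algebra of bounded holomorphic functions on $\T_s$, and put $r=\rho/2$. We let $V$ vary in $\B_r$. The restriction map from the complexification of $\HR$ to $\B_r$ is linear and continuous. So a holomorphic function of $V\in\B_r$ that is real for real $V$ induces a real analytic function of $V\in\HR$.

Compositions and uniform limits of holomorphic maps between Banach spaces are holomorphic \cite{Mu}. Bounded linear maps, products and inversion in $\B_s$ are holomorphic. By Taylor's formula and Cauchy's estimates, so are the maps
\begin{itemize}
\item $(f,\omega)\mapsto f(\cdot\pm\omega)\in\B_{s'}$, for $f\in\B_s$ and $|\Im\omega|<s-s'$;
\item $(V,u)\mapsto V^{(j)}(\id+u)\in\B_s$, for $V\in\B_r$, near any $u\in\B_s$ with $(\id+u)(\T_s)\subset\T_{r/2}$.
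\end{itemize}
Every construction in the next section is composed of these operations. It therefore preserves holomorphic dependence on $(V,\omega)$. It also takes real data to real data.

\section{A KAM theorem at one frequency}\label{sec:KAM}

Fix $V_*\in\mathcal O$ and a corresponding solution $u_*$ of \eqref{eq:EL}. The notations
\[
f^\pm=f(\cdot\pm\omega_0),\qquad\nabla f=f^+-f,\qquad\nabla_-f=f-f^-,\qquad\Delta=\Delta_{\omega_0}
\]
always refer to $\omega_0$. Given $u$, we write $h=\id+u$ and $a=1+u'$. We also set $\|f\|_s=|f|_s+|f'|_s$.

Since $u_*$ is real analytic and $1+u_*'>0$ on the compact set $\T$, there are $s_*,\eta\in(0,1]$ and $M\ge1$ with the following property. We have $\|u_*\|_{s_*}<\infty$, and whenever $0<s\le s_*$ and $\|u-u_*\|_s\le\eta$,
\begin{equation}\label{eq:adm}
h(\T_s)\subset\T_{r/2},\qquad M^{-1}\le\Re a\le|a|\le M\ \text{ on }\T_s,\qquad|\langle1/(aa^+)\rangle|\ge M^{-1}.
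\end{equation}
Such a function $u$ is called \emph{admissible on $\T_s$}. For $V_*=0$ we take $u_*=0$, and then $s_*,\eta,M$ can be chosen depending only on $\rho$. In Sections~\ref{sec:step} and~\ref{sec:conv}, constants depend only on $\gamma,\tau,\rho,s_*,\eta,M$ and $|V_*|_r$.

\subsection{The Levi--Moser step with frozen divisors}\label{sec:step}

The operators $\nabla$ and $\nabla_-$ multiply the $n$th Fourier coefficient by a number of modulus $2|\sin\pi n\omega_0|$, which is at least $4\gamma|n|^{-1-\tau}$ for $n\ne0$. Define $\nabla^{-1}$ and $\nabla_-^{-1}$ by dividing by these numbers and discarding the mode $n=0$. With $\nu=\tau+2$, the bound $|\widehat f_n|\le|f|_se^{-2\pi|n|s}$ gives
\begin{equation}\label{eq:div}
|\nabla^{-1}f|_{s-\kappa}+|\nabla_-^{-1}f|_{s-\kappa}\le C\kappa^{-\nu}|f|_s\qquad(0<\kappa<s\le1).
\end{equation}
For $u$ admissible on $\T_s$ and $E\in\B_s$, set
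\[
g=\nabla_-^{-1}(aE),\qquad c=\frac{\langle g/(aa^+)\rangle}{\langle1/(aa^+)\rangle},\qquad
\mathcal S(a,E)=\nabla^{-1}\Big(\frac{g-c}{aa^+}\Big).
\]
By \eqref{eq:adm} and two applications of \eqref{eq:div},
\begin{equation}\label{eq:S}
|\mathcal S(a,E)|_{s-2\kappa}\le C\kappa^{-2\nu}|E|_s\qquad(0<2\kappa<s).
\end{equation}
The following identity will serve twice, first to move $V$ and then to move $\omega$.

\begin{lemma}\label{lem:step}
Let $u$ be admissible on $\T_s$, let $V\in\B_r$, and let $\omega\in\C$ satisfy $|\Im\omega|<s/2$. Set
\[
E=\E(u,V,\omega),\qquad w=\mathcal S(a,E),\qquad v=aw,\qquad D_\omega=\Delta_\omega-\Delta .
\]
If $u+v$ is admissible on $\T_{s'}$, where $s'<s-2|\Im\omega|$, then on this strip
\begin{equation}\label{eq:step}
\E(u+v,V,\omega)=wE'+v^2\int_0^1(1-t)V'''(h+tv)\,dt+w\,D_\omega a-D_\omega v .
\end{equation}
\end{lemma}

\begin{proof}
First, $\langle aE\rangle=0$. Indeed, $aV'(h)$ is the derivative of a periodic function and $\langle\Delta_\omega u\rangle=0$. Moreover $\langle u'\Delta_\omega u\rangle=0$, because $\Delta_\omega$ is symmetric for the pairing $\langle fg\rangle$ and commutes with the antisymmetric operator $\partial_\theta$.

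It follows that $\nabla_-g=aE$. The choice of $c$ gives $aa^+\nabla w=g-c$. For any function $w$, expanding both sides shows that
\begin{equation}\label{eq:factor}
a\,\Delta(aw)-aw\,\Delta a=\nabla_-(aa^+\nabla w).
\end{equation}
Hence $E=\Delta v-w\Delta a$. Next, differentiating the definition of $E$ gives $E'=V''(h)a-\Delta_\omega a$, so that $V''(h)v=wE'+w\Delta_\omega a$. Substituting these two relations in Taylor's formula
\[
\E(u+v,V,\omega)=E+V''(h)v-\Delta_\omega v+v^2\int_0^1(1-t)V'''(h+tv)\,dt
\]
yields \eqref{eq:step}. Note that $h+tv$ takes its values in $\T_{r/2}$, by convexity.
\end{proof}

\subsection{Convergence at the frequency $\omega_0$}\label{sec:conv}

\begin{proposition}\label{prop:KAM}
There are $\varepsilon>0$ and a holomorphic map $U:\{V\in\B_r:|V-V_*|_r<\varepsilon\}\to\B_{s_*/2}$ such that $U(V)$ is admissible on $\T_{s_*/2}$ and $\E(U(V),V,\omega_0)=0$. Moreover $U(V_*)=u_*$, and $U(V)$ is real when $V$ is real.
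\end{proposition}

\begin{proof}
Assume $|V-V_*|_r\le1$, so that $|V'''|_{r/2}\le C$. Let $s_n=s_*(1+2^{-n})/2$ and $\kappa_n=(s_n-s_{n+1})/3$. Starting from $u_0=u_*$, define $u_{n+1}=u_n+v_n$ by the step of Lemma~\ref{lem:step} with $\omega=\omega_0$. Put $\epsilon_n=|\E(u_n,V,\omega_0)|_{s_n}$.

If $u_n$ is admissible on $\T_{s_n}$, then \eqref{eq:S} and Cauchy's estimate give $\|v_n\|_{s_{n+1}}\le C\kappa_n^{-2\nu-1}\epsilon_n$. If in addition $u_{n+1}$ is admissible on $\T_{s_{n+1}}$, then \eqref{eq:step}, where now $D_\omega=0$, gives $\epsilon_{n+1}\le C\kappa_n^{-4\nu}\epsilon_n^2$. Since $\kappa_n$ is a geometric sequence, both prefactors are at most $K^{n+1}$ for some constant $K\ge1$. In terms of $x_n=K^{n+2}\epsilon_n$, the two estimates imply
\[
\|v_n\|_{s_{n+1}}\le x_n,\qquad x_{n+1}\le x_n^2 .
\]
Now $x_0=K^2|(V-V_*)'(\id+u_*)|_{s_*}\le CK^2|V-V_*|_r$. Choose $\varepsilon\le1$ so small that $x_0\le\eta/2$ whenever $|V-V_*|_r<\varepsilon$. By induction on $n$,
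\[
x_n\le2^{-n}x_0,\qquad\|u_n-u_*\|_{s_n}\le2(1-2^{-n})x_0\le\eta .
\]
Thus every $u_n$ is admissible on $\T_{s_n}$. The sequence $u_n$ converges for $\|\cdot\|_{s_*/2}$, uniformly in $V$, and $\epsilon_n\to0$. By Section~\ref{sec:holo}, each $u_n$ is holomorphic in $V$ and real for real $V$, so the limit $U(V)$ has the same properties. For $V=V_*$ all corrections vanish.
\end{proof}

\subsection{Expansion of the $\beta$-function}

Write $\delta=\omega-\omega_0$. By a \emph{family} we mean a holomorphic map from a neighbourhood of $(V_*,\omega_0)$ in $\B_r\times\C$ to $\B_s$, for some $s>0$. We are free to shrink both the neighbourhood and $s$. A family $F$ is $O(\delta^N)$ if $|F(V,\omega)|_s\le C|\delta|^N$ near $(V_*,\omega_0)$ for some $C$ and $s$. Equivalently, its Taylor coefficients in $\delta$ of order less than $N$ vanish. In particular, its derivatives in $V$ are then $O(\delta^N)$ too.

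\begin{proposition}\label{prop:formal}
For each $N\ge1$ there is a family $U_N$, real for real $(V,\omega)$, such that
\[
U_N(V_*,\omega_0)=u_*,\qquad\E(U_N(V,\omega),V,\omega)=O(\delta^N).
\]
When $V_*=0$, we also have $U_N(0,\omega)=0$.
\end{proposition}

\begin{proof}
A family that equals $u_*$ at $(V_*,\omega_0)$ is admissible nearby on a small strip, by continuity. By Cauchy's estimate, $D_\omega$ sends a family that is $O(\delta^k)$ to one that is $O(\delta^{k+1})$, for every $k\ge0$.

Take $U_1(V,\omega)=U(V)$. Its error is $-D_\omega U(V)=O(\delta)$. Given $U_N$, apply Lemma~\ref{lem:step} to $u=U_N$ and set $U_{N+1}=U_N+v$. This is a family by Section~\ref{sec:holo}. By \eqref{eq:S}, both $w$ and $v$ are $O(\delta^N)$, so $U_{N+1}(V_*,\omega_0)=u_*$. The first two terms on the right of \eqref{eq:step} are $O(\delta^{2N})$ and the last two are $O(\delta^{N+1})$. As $2N\ge N+1$, the induction is complete. For the last assertion, note that $\E(0,0,\omega)=0$, so every correction vanishes at $V=0$.
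\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jet}]
Proposition~\ref{prop:KAM} shows that $\mathcal O$ is open. Applied at $V_*=0$, it gives the announced ball. Next, the function
\[
B_N(V,\omega)=\A(U_N(V,\omega),V,\omega)
\]
is holomorphic near $(V_*,\omega_0)$. For $V\in\HR$ and real $\omega$ near this point, Lemma~\ref{lem:action} and Proposition~\ref{prop:formal} give
\[
\beta_V(\omega)=B_N(V,\omega)+O(|\delta|^N).
\]
Hence \eqref{eq:taylor} holds at order $N$ for all $V\in\HR$ near $V_*$, with
\begin{equation}\label{eq:bk}
b_k(V)=\partial_\omega^kB_N(V,\omega_0)\qquad(k<N).
\end{equation}
The coefficients of an asymptotic expansion are unique, so $b_k(V)$ depends only on $\beta_V$, and not on $N$, $V_*$ or $u_*$. Since $V_*\in\mathcal O$ and $N$ are arbitrary, \eqref{eq:taylor} holds at all orders throughout $\mathcal O$. By \eqref{eq:bk}, each $b_k$ is real analytic near every point of $\mathcal O$.
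\end{proof}

The neighbourhood of $V_*$ in this proof may shrink as $N$ grows. This does no harm, because analyticity is a local property and $\mathcal O$ does not depend on $N$.

\subsection{Comparison with the Whitney jet}\label{sec:compare}

This subsection only matches our definition of the jet with that of \cite{H}, and it is not used later. There the jet is that of $\omega\mapsto\A(u_\omega,V,\omega)$. Here $u_\omega$ is a Whitney-holomorphic family of zero-mean solutions of $\E(u_\omega,V,\omega)=0$, indexed by a closed set $X\subset\C$ that accumulates at $\omega_0$, and $u_{\omega_0}$ is a real solution of \eqref{eq:EL}. Comparing values on $\DC$ is not enough, since $\omega_0$ may be isolated in $\DC$ \cite{Ar}.

Let $p_\omega=\sum_{k<N}p_k\delta^k$ be the Taylor polynomial of $u_\omega$ at $\omega_0$. Along $X$ we have $u_\omega=p_\omega+O(|\delta|^N)$ in some $\B_s$. Therefore, along $X$,
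\[
\E(p_\omega,V,\omega)=O(|\delta|^N),\qquad\A(u_\omega,V,\omega)=\A(p_\omega,V,\omega)+O(|\delta|^N).
\]
The first estimate concerns a holomorphic function of $\omega$, so it holds in a full neighbourhood of $\omega_0$.

We claim that each $p_k$ is real on $\T$. Let $h=\id+p_0$ and $a=h'$, and suppose that $p_0,\dots,p_{k-1}$ are real. The imaginary part of the coefficient of $\delta^k$ in the error shows that $y=\Im p_k$ solves $\Delta y=V''(h)y$. So does $a$. By \eqref{eq:factor}, $aa^+\nabla(y/a)$ is invariant under the rotation by $\omega_0$, hence constant. This constant is zero, because $aa^+>0$ and $\langle\nabla(y/a)\rangle=0$. So $y$ is a constant multiple of $a$, and $\langle y\rangle=0$ forces $y=0$.

Lemma~\ref{lem:action} now gives $\beta_V(\omega)=\A(p_\omega,V,\omega)+O(|\delta|^N)$ for real $\omega$. Both jets thus agree with that of $\A(p_\omega,V,\omega)$ up to order $N-1$, for every $N$.

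\section{Perturbation of the zero potential and rigidity}\label{sec:pert}

For $n\ge1$, let $P_n$ be the projection onto the Fourier modes $\pm n$, and set
\[
\sigma_n(\omega)=-\frac{\pi^2n^2}{\sin^2(\pi n\omega)} .
\]

\subsection{The first two derivatives of the jet}

\begin{lemma}\label{lem:hess}
For every $k\ge0$ we have $Db_k(0)=0$. If $Z,W\in\HR$ and $Z$ is a trigonometric polynomial, then
\[
D^2b_k(0)[Z,W]=\sum_{n\ge1}\sigma_n^{(k)}(\omega_0)\,\langle(P_nZ)\,W\rangle .
\]
\end{lemma}

\begin{proof}
Take $V_*=0$ and $N>k$, and write $U_N(tZ,\omega)=t\,y_\omega+O(t^2)$. The coefficient of $t$ in the error is $Z'-\Delta_\omega y_\omega$, so this function is $O(\delta^N)$. Since $\langle Z\rangle=0$,
\[
B_N(tZ,\omega)=\frac{\omega^2}2+t^2\Big\langle Z'y_\omega-\frac12y_\omega\Delta_\omega y_\omega\Big\rangle+O(t^3).
\]
Hence the coefficient of $t^2$ is $\frac12\langle Z'y_\omega\rangle+O(\delta^N)$. On the range of $P_n$, the operator $\Delta_\omega$ is multiplication by $-4\sin^2(\pi n\omega)$, which does not vanish at $\omega_0$. So $P_ny_\omega=-P_nZ'/(4\sin^2\pi n\omega)+O(\delta^N)$. Summing over the finitely many modes of $Z$,
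\[
\langle Z'y_\omega\rangle=\sum_{n\ge1}\sigma_n(\omega)\langle(P_nZ)^2\rangle+O(\delta^N).
\]
By \eqref{eq:bk}, we obtain $Db_k(0)[Z]=0$ and the stated formula for $W=Z$. The general case follows by polarization and the density of trigonometric polynomials.
\end{proof}

\subsection{The Wronskian}

The Gelfond--Schneider theorem \cite{Bak} states that $e^{b\lambda}$ is transcendental if $\lambda\ne0$, $e^\lambda$ is algebraic, and $b$ is algebraic and irrational. Taking $\lambda=i\pi$ and $b=2\omega_0$, we see that $e^{2\pi i\omega_0}$ is transcendental when $\omega_0\in\DC$ is algebraic. This is our only use of algebraicity.

\begin{lemma}\label{lem:wr}
If $e^{2\pi i\omega_0}$ is transcendental and $n_1,\dots,n_d\ge1$ are distinct, then the matrix $\Sigma=\big[\sigma^{(k)}_{n_\ell}(\omega_0)\big]_{0\le k<d,\ 1\le\ell\le d}$ is invertible.
\end{lemma}

\begin{proof}
In the variable $q=e^{2\pi i\omega}$ we have $\partial_\omega=2\pi i\,q\partial_q$ and $\sigma_n=4\pi^2n^2\varphi_n(q)$, where $\varphi_n(q)=q^n/(1-q^n)^2$. So $\det\Sigma$ is a nonzero multiple of $R(e^{2\pi i\omega_0})$, where
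\[
R(q)=\det\big[(q\partial_q)^k\varphi_{n_\ell}\big]\in\Q(q).
\]
As $q\to0$ we have $(q\partial_q)^k\varphi_n=q^n(n^k+O(q))$. Vandermonde's formula then gives
\[
R(q)=q^{n_1+\dots+n_d}\Big(\prod_{i<j}(n_j-n_i)+O(q)\Big).
\]
Thus $R$ is a nonzero element of $\Q(q)$, and it cannot vanish at a transcendental number.
\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $W_j$, $n_\ell$ and $\xi_\ell$ as in \eqref{eq:H}, and define
\[
\Pi(V)=\det\big[Db_k(V)[W_j]\big]_{0\le k<d,\ 1\le j\le d},\qquad\mathcal Z_\V=\{V\in\UR:\Pi(V)=0\}.
\]
By Theorem~\ref{thm:jet}, the jet map and $\Pi$ are real analytic. In particular $\mathcal Z_\V$ is closed in $\UR$. The number $\Pi(V)$ is the Jacobian determinant at $0$ of $W\mapsto J^{d-1}_{\omega_0}\beta_{V+W}$. This map is therefore a local diffeomorphism at $0$ whenever $V\notin\mathcal Z_\V$.

Let $Y$ be a closed subspace of $\HR$ that contains $\V$ and is stable under Fourier truncations. We show that $\Pi$ does not vanish identically on $\UR\cap Y$. Let $Z_\ell$ be the $L^2$-orthogonal projection of $\Re(\bar\xi_\ell e^{2\pi in_\ell\theta})$ onto the finite-dimensional space $P_{n_\ell}Y\subset Y$. For $W\in Y$,
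\[
\langle Z_\ell W\rangle=\langle Z_\ell\,P_{n_\ell}W\rangle=\big\langle\Re(\bar\xi_\ell e^{2\pi in_\ell\theta})\,P_{n_\ell}W\big\rangle=\Re\big(\xi_\ell\widehat W_{n_\ell}\big).
\]
Put $Z=Z_1+\dots+Z_d\in Y$. By Lemma~\ref{lem:hess},
\[
\big[Db_k(tZ)[W_j]\big]_{k,j}=t\,\Sigma H+O(t^2),\qquad\text{so}\qquad\Pi(tZ)=t^d\det\Sigma\,\det H+O(t^{d+1}).
\]
By Lemma~\ref{lem:wr}, $\Pi(tZ)\ne0$ for small real $t\ne0$.

The set $\UR\cap Y$ is open in $Y$ and star-shaped, hence connected. So $\mathcal Z_\V\cap Y$ is a proper real analytic subset of it, and is shy in $Y$ by Lemma~\ref{lem:shy} below. The choice $Y=\HR$ proves the assertions about $\mathcal Z_\V$. The choice $Y=\mathscr V$ proves the last assertion of the theorem.
\end{proof}

\subsection{Analytic zero sets are shy}

\begin{lemma}\label{lem:shy}
Let $\Omega$ be a connected open subset of a separable real Fr\'echet space $Y$, and let $f:\Omega\to\R$ be real analytic and not identically zero. Then $f^{-1}(0)$ is shy in $Y$.
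\end{lemma}

\begin{proof}
Choose a sequence $(y_j)_{j\in\N}$ with dense span in $Y$. Rescale it so that the first $j$ seminorms of $y_j$ are at most $2^{-j}$. Then $(t_j)\mapsto\sum_jt_jy_j$ is a continuous map from $[0,1]^{\N}$ to $Y$. The image $\mu$ of the product Lebesgue measure under this map is a compactly supported probability measure.

Let $\partial_j$ denote the derivative in the direction $y_j$. Let $\mathcal F$ be the countable set consisting of $f$ and all its iterated derivatives $\partial_{j_1}\cdots\partial_{j_m}f$. The elements of $\mathcal F$ have no common zero. Indeed, at a common zero all differentials of $f$ would vanish, by density, and $f$ would be zero on $\Omega$ by the identity principle. At a given zero of $f$, take a nonvanishing element of $\mathcal F$ of least order. This shows that $f^{-1}(0)$ is covered by the countably many Borel sets
\[
A_{g,j}=\{x\in\Omega:g(x)=0,\ \partial_jg(x)\ne0\},\qquad g\in\mathcal F,\ j\in\N .
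\]
A line parallel to $y_j$ meets $A_{g,j}$ only at simple zeros of the restriction of $g$, hence in a countable set. Integrating first in $t_j$, Fubini's theorem gives $\mu(x+A_{g,j})=0$ for every $x\in Y$. Therefore $\mu(x+f^{-1}(0))=0$ for every $x\in Y$.
\end{proof}

\begin{thebibliography}{BHOT}\small

\bibitem[Ar]{Ar} F.~Argentieri, \emph{Isolated points of Diophantine sets}, arXiv:2011.10267.

\bibitem[Bak]{Bak} A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem[Ban]{Ban} V.~Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported 1 (1988), 1--56.

\bibitem[BM]{BM} V.~I.~Bogachev and I.~I.~Malofeev, \emph{On the distributions of smooth functions on infinite-dimensional spaces with measures}, Doklady Math. 89 (2014), 5--7.

\bibitem[BHOT]{BHOT} N.~Boull\'e, D.~Halikias, S.~E.~Otto and A.~Townsend, \emph{One-shot identification of analytic systems}, arXiv:2611.30470.

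\bibitem[CCL]{CCL} R.~Calleja, A.~Celletti and R.~de la Llave, \emph{Domains of analyticity of Lindstedt expansions of KAM tori in dissipative perturbations of Hamiltonian systems}, arXiv:1506.00057.

\bibitem[CMS]{CMS} C.~Carminati, S.~Marmi and D.~Sauzin, \emph{There is only one KAM curve}, Nonlinearity 27 (2014), 2035--2062.

\bibitem[CMSS]{CMSS} C.~Carminati, S.~Marmi, D.~Sauzin and A.~Sorrentino, \emph{On the regularity of Mather's $\beta$-function for standard-like twist maps}, Adv. Math. 377 (2021), 107460.

\bibitem[DKW]{DKW} J.~De Simoi, V.~Kaloshin and Q.~Wei, \emph{Dynamical spectral rigidity among $\Z_2$-symmetric strictly convex domains close to a circle}, Ann. of Math. 186 (2017), 277--314.

\bibitem[FKT]{FKT} C.~Fierobe, V.~Kaloshin and F.~Trujillo, \emph{Rigidity of Mather's $\beta$-function on a KAM set for analytic billiards-like maps and unique quasi-analytic continuation}, arXiv:2608.15401.

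\bibitem[H]{H} M.~Helfter, \emph{Jet rigidity of Mather's $\beta$-function and complexified KAM curves holomorphic in potential for analytic standard maps}, arXiv:2609.15617.

\bibitem[HSY]{HSY} B.~R.~Hunt, T.~Sauer and J.~A.~Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem[K]{K} R.~Krikorian, \emph{On the divergence of Birkhoff normal forms}, arXiv:1906.01096.

\bibitem[L]{L} V.~F.~Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR-Izv. 7 (1973), 185--214.

\bibitem[LM]{LM} M.~Levi and J.~Moser, \emph{A Lagrangian proof of the invariant curve theorem for twist mappings}, Proc. Sympos. Pure Math. 69 (2001), 733--746.

\bibitem[MMS]{MMS} R.~S.~MacKay, J.~D.~Meiss and J.~Stark, \emph{Converse KAM theory for symplectic twist maps}, Nonlinearity 2 (1989), 555--570.

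\bibitem[MF]{MF} J.~N.~Mather and G.~Forni, \emph{Action minimizing orbits in Hamiltonian systems}, Lecture Notes in Math. 1589, Springer, 1994, 92--186.

\bibitem[Mi]{Mi} B.~Mityagin, \emph{The zero set of a real analytic function}, arXiv:1512.07276.

\bibitem[Mo]{M} J.~Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. 169 (1967), 136--176.

\bibitem[Mu]{Mu} J.~Mujica, \emph{Complex Analysis in Banach Spaces}, North-Holland, 1986.

\bibitem[P]{P} J.~P\"oschel, \emph{Integrability of Hamiltonian systems on Cantor sets}, Comm. Pure Appl. Math. 35 (1982), 653--696.

\bibitem[S]{S} K.~F.~Siburg, \emph{The Principle of Least Action in Geometry and Dynamics}, Lecture Notes in Math. 1844, Springer, 2004.

\end{thebibliography}
\end{document}
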